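\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fo}{\mathfrak o}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the existence of subshift presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ be the semigroup of an $\cR$-graph with a complete relation. We characterize the subshifts that have an $\cS$-presentation. We say that a subshift has Property $(F)$ if all of its sufficiently long admissible words lie in the ideal of its syntactic semigroup that is generated by the idempotents. We prove that an infinite subshift has an $\cS$-presentation if and only if it has Property $(F)$ and its Karoubi envelope is equivalent to that of the syntactic quotient of $\cS$. In particular, a subshift with Property $(A)$ and associated semigroup $\cS$ has an $\cS$-presentation if and only if it has Property $(F)$. It follows that the existence of an $\cS$-presentation is an invariant of flow equivalence.

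An earlier criterion, due to Krieger, concerns graph inverse semigroups and subshifts with Property $(A)$. We show by an example that one of its implications needs an additional hypothesis. A second example shows that our characterization fails for incomplete relations.
\end{abstract}

\maketitle

\section{Introduction}

If the edges of a finite directed graph are labelled in a semigroup with zero, then the bi-infinite paths along which no product of labels vanishes form a subshift. We determine, up to topological conjugacy, the subshifts that are presented in this way by means of an $\cR$-graph semigroup. Sources and targets of edges and paths are written $s$ and $t$.

An $\cR$-graph \cite{Kr2} consists of a finite vertex set $\fP$, disjoint finite edge sets $\cE^-$ and $\cE^+$, and a relation $\cR\subset\cE^-\times\cE^+$ such that
$$
s(e^-)=t(e^+),\quad t(e^-)=s(e^+),\qquad (e^-,e^+)\in\cR .
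$$
Related edges will be called partners. The graph $(\fP,\cE^-)$ is required to be strongly connected. Except in the last example of the paper, the relation is required to be \emph{complete}, that is, every edge has a partner. This is the convention of \cite{HK}, and it is implicit in Condition (AQ3) of \cite{Kr2}. The $\cR$-graph with one vertex and no edges is called trivial.

The semigroup $\cS$ of the $\cR$-graph is the semigroup with zero that is generated by the edges and by orthogonal idempotents $\one_\fp$, $\fp\in\fP$, subject to $\one_{s(e)}e=e=e\one_{t(e)}$ for all edges $e$, and to
$$
e^-e^+=\begin{cases}\one_{s(e^-)},&\text{if }(e^-,e^+)\in\cR,\\ 0,&\text{otherwise,}\end{cases}
\qquad e^-\in\cE^-,\ e^+\in\cE^+ .
$$
We write $\cS^-$ and $\cS^+$ for the sets of paths in $\cE^-$ and in $\cE^+$, viewed as elements of $\cS$, with $\one_\fp$ counted as the empty path at $\fp$. If $\cR$ is a bijection, then $\cS$ is a graph inverse semigroup.

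A labelled graph over $\cS$ is a finite directed graph $(\cV,\Sigma)$ with maps $\fp:\cV\to\fP$ and $\lambda:\Sigma\to\cS\setminus\{0\}$ such that
$$
\lambda(\sigma)\in\one_{\fp(s(\sigma))}\,\cS\,\one_{\fp(t(\sigma))},\qquad\sigma\in\Sigma .
$$
Labels are multiplied along paths. We call the labelled graph \emph{full} if, for all $U,W\in\cV$, every non-zero element of $\one_{\fp(U)}\cS\one_{\fp(W)}$ is the label of a non-empty path from $U$ to $W$. The non-empty paths with non-zero label in a full labelled graph are the admissible words of a subshift $X(\cV,\Sigma,\lambda)$. This subshift is an \emph{$\cS$-presentation} if, in addition, $\fp$ is onto and $\lambda(\Sigma)\subset\cS^-\cup\cS^+$. These requirements restate Conditions (G1)--(G5) of \cite{Kr2}. A subshift \emph{has} an $\cS$-presentation if it is topologically conjugate to one.

Such presentations were introduced by Hamachi, Inoue and Krieger \cite{HIK} for graph inverse semigroups, and by Krieger \cite{Kr2} in general. Their existence was studied in \cite{Kr2} for subshifts that have Property $(A)$ of \cite{Kr1} and to which the semigroup $\cS$ is associated. The associated semigroup alone does not decide the question \cite[Section 8]{Kr2}. Theorem 7.4 of \cite{Kr2} states, for a graph inverse semigroup $\cS$, that such a subshift has an $\cS$-presentation if and only if it has two properties, called $(c)$ and $BI$, and is conjugate to a strongly bi-instantaneous subshift. The restriction to graph inverse semigroups comes from an auxiliary Property $(B)$, which serves to carry Property $(c)$ along conjugacies. For other $\cR$-graph semigroups there is a sufficient condition \cite[Proposition 7.1]{Kr2}. Costa and Steinberg \cite{CS} proved that the Karoubi envelope $\cK(X)$ of the syntactic semigroup of a subshift $X$ is, up to equivalence of categories, an invariant of flow equivalence, and they related it to the associated semigroup.

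Our main result (Theorem \ref{main}) applies to all subshifts and to all non-trivial $\cR$-graphs. Let $[\cS]$ be the quotient of $\cS$ that identifies elements with the same context. \emph{A subshift $X$ has an $\cS$-presentation if and only if it is infinite, $\cK(X)$ is equivalent to the Karoubi envelope of $[\cS]$, and $X$ has Property $(F)$}. Here Property $(F)$ says that every sufficiently long admissible word has the same context as a word with a subword $c$, such that $c$ and $cc$ have the same context. These conditions refer to $X$ itself, and not to a suitably chosen conjugate. In the setting of \cite{Kr2}, Property $(F)$ alone is necessary and sufficient (Theorem \ref{mainA}).

In Section 2 we collect facts about $\cR$-graph semigroups. In Section 3 we prove that Property $(F)$ is an invariant of flow equivalence, and that our conditions are necessary. In Section 4 we construct presentations. The idea of assigning idempotents to the windows of a word is taken from Tilson's Delay Theorem \cite{T}. Tilson's argument uses the finiteness of the semigroup. We use instead a chain condition on principal ideals, which is a form of Birget's unambiguity \cite{B} (for graph inverse semigroups see \cite{JL}), and we make the graph full by a state splitting. In Section 5 a marker argument takes care of the case that $\cS\neq[\cS]$. In Section 6 we draw the conclusions. In Section 7 we show that the conditions of \cite[Theorem 7.4(b)]{Kr2}, as they are stated there, are not sufficient, and that the completeness of $\cR$ is needed for our result.

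\section{$\cR$-graph semigroups}

Let $\cS$ be an $\cR$-graph semigroup. Every non-zero $f\in\cS$ has a unique normal form
$$
f=f^+f^-,\qquad f^+\in\cS^+,\ f^-\in\cS^-,\ t(f^+)=s(f^-).
$$
We call $t(f^+)$ the middle vertex of $f$. A non-zero product of an element of $\cS^-$ with an element of $\cS^+$, in this order, lies in $\cS^-\cup\cS^+$. The middle vertex of a non-zero product is therefore the middle vertex of one of the factors. By completeness we can choose for $f^-\in\cS^-$ and $f^+\in\cS^+$ paths $\overline{f^-}\in\cS^+$ and $\overline{f^+}\in\cS^-$ such that
$$
f^-\overline{f^-}=\one_{s(f^-)},\qquad \overline{f^+}f^+=\one_{t(f^+)} .
$$
It follows that
\begin{equation}\label{nonzero}
f^+gf^-\neq0,\qquad 0\neq g\in\one_{t(f^+)}\cS\one_{s(f^-)} .
\end{equation}
We fix a vertex $\fo$, and we set
$$
\cM=\one_\fo\cS\one_\fo .
$$
By strong connectivity, $\cS=\cS\one_\fo\cS$.

\begin{lemma}\label{chain}
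The principal right ideals of $\cM$ that contain a given non-zero element form a finite chain. The same holds for the principal left ideals.
\end{lemma}
\begin{proof}
For $0\ne g\in\cM$ one has $g\cM=g^+\cS\one_\fo$, since $g\overline{g^-}=g^+$. The non-zero elements of this set are the $f\in\cM$ such that $g^+$ is a prefix of $f^+$. The other statement is symmetric.
\end{proof}

The context of an element $f$ of a semigroup with zero is the set of pairs $(g,h)$ such that $gfh\neq0$. Equality of contexts is a congruence. We write $[f]$ for the class of $f\in\cS$, and $[\cS]$, $[\cM]$ for the quotients. By \eqref{nonzero}, two elements of $\cM$ have the same context in $\cM$ if and only if they have the same context in $\cS$. Thus $[\cM]=[\one_\fo][\cS][\one_\fo]$.

We use three operations on $\cR$-graphs, each of which is applied only if the preceding ones do not apply. Compare the procedure in \cite[Section 3]{HK}.

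\medskip\noindent
(R1) If two distinct edges have the same partners, delete one of them.

\smallskip\noindent
(R2) Let a vertex $\fr$ be the target of exactly one edge $e_\fr^-\in\cE^-$, and let $\fq=s(e_\fr^-)\neq\fr$. Since (R1) does not apply, exactly one edge $e^+_\fr\in\cE^+$ leaves $\fr$. Delete $\fr,e_\fr^-,e_\fr^+$, and attach the other edges at $\fr$ to $\fq$.

\smallskip\noindent
(R3) If there is one vertex, and each of $\cE^-,\cE^+$ consists of one loop, delete both loops.

\medskip
The result, with the restricted relation, is again an $\cR$-graph. After finitely many steps no operation applies, and we then call the $\cR$-graph reduced. In a non-trivial reduced $\cR$-graph, distinct edges have distinct sets of partners, and every vertex is the target of at least two edges in $\cE^-$.

\begin{lemma}\label{step}
Let the $\cR$-graph of $\cS'$ arise from that of $\cS$ by one of the operations, let $\fo$ be one of its vertices, and set $\cM'=\one_\fo\cS'\one_\fo$. There is an embedding $\iota:\cS'\to\cS$ that preserves $0$ and the idempotents $\one_\fp$, and there are non-zero elements
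$$
g_i\in\cM,\quad h_i\in\cM',\qquad [g_i]=[\iota(h_i)],\qquad 1\le i\le I,
$$
such that $\cM$ is generated by $\iota(\cM')$ and the $g_i$. Moreover, $[\cM]\cong[\cM']$.
\end{lemma}
\begin{proof}
We first find $\iota$ and a finite set $F\subset\cS\setminus\{0\}$, such that every element of $F$ has the context of an element of $\iota(\cS')$, and every element of $\cM$ is a product of elements of $\iota(\cS')\cup F$.

For (R1) and (R3) let $\iota$ be the inclusion, and let $F$ consist of the deleted edges. In the case (R1) the two edges with the same partners have the same context. In the case (R3) all non-zero elements have the same context.

For (R2) set $\iota(e^-)=e_\fr^-e^-$ if $e^-$ left $\fr$, set $\iota(e^+)=e^+e_\fr^+$ if $e^+$ entered $\fr$, and let $\iota$ fix the other generators. The defining relations are respected, and the normal forms show that $\iota$ is injective. Let
$$
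F=\{e^+e^-: e^\pm\in\cE^\pm,\ t(e^+)=\fr=s(e^-)\}.
$$
An element of $\cM$ lies in $\iota(\cS')$ if its middle vertex is not $\fr$, and in $\iota(\cS')F\iota(\cS')$ otherwise. Also $[e_\fr^+e_\fr^-]=[\one_\fr]$. Indeed, let $f\in\cS\one_\fr$ and $g\in\one_\fr\cS$ be non-zero. If $f^-$ is non-empty, then it ends with $e^-_\fr$, and if $g^+$ is non-empty, then it begins with $e_\fr^+$. In both cases $fe_\fr^+e_\fr^-g=fg$. If both are empty, then neither product vanishes. It follows that $[e^+e^-]=[\iota(e^+)\iota(e^-)]$ for $e^+e^-\in F$.

Now replace each $f\in F$ by a non-zero element $g=\iota(a^+)f\iota(a^-)$ of $\cM$, with paths $a^\pm\in(\cS')^\pm$. Then $f=\iota(\overline{a^+})g\iota(\overline{a^-})$, and the elements $g$ can serve as the $g_i$. Finally, every element of $\cM$ has the context of an element of $\iota(\cM')$. Hence $\iota$ induces a bijection of $[\cM']$ onto $[\cM]$.
\end{proof}

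\begin{lemma}\label{reduced}
If the $\cR$-graph is reduced, then $\cS=[\cS]$.
\end{lemma}
\begin{proof}
We can assume that the $\cR$-graph is non-trivial. Suppose first that $[g]=[\one_\fq]$ and $g\neq\one_\fq$. If $g\in\cS^+$, then also $[\overline g]=[\one_\fq]$, and we replace $g$ by $g\overline g$. If $g\in\cS^-$, we replace it by $\overline gg$. We then have $g=e^+g'e^-$ with $e^\pm\in\cE^\pm$. Let $\tilde e^-\in\cE^-$ enter $\fq$, and let $\tilde e^+\in\cE^+$ leave $\fq$. Since $\tilde e^-g$ and $g\tilde e^+$ are not zero, $\tilde e^-g\tilde e^+=g'\neq0$, and so $\tilde e^-\tilde e^+\neq0$. All edges of $\cE^-$ that enter $\fq$ have therefore the same partners, a contradiction.

Now let $[f]=[g]$ with $f,g\neq0$. We prove $f=g$ by induction on the sum of the lengths of the normal forms. If $f^+$ and $g^+$ are both non-empty, their first edges have the same partners. These edges are then equal, and we cancel them by multiplying with a partner. We proceed symmetrically if $f^-$ and $g^-$ are both non-empty. Otherwise we can assume that $f^+$ is empty. If $f^-$ is also empty, we are in the case already treated. If it is not, then $g=g^+$, and the non-empty path $g^+\overline{f^-}$ has the context of $\one_{s(f^-)}$, which we have excluded.
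\end{proof}

The Karoubi envelope $\cK(\cT)$ of a semigroup $\cT$ is the category whose objects are the idempotents of $\cT$, and whose morphisms between $\eps$ and $\eps'$ are the elements of $\eps\cT\eps'$ (see \cite[Section 2]{CS}). An object $\eps'$ is a retract of $\eps$ if and only if $\eps'\in\cT\eps\cT$. If every object is a retract of an object of some full subcategory, then $\cK(\cT)$ is the idempotent completion of this subcategory, and is determined by it up to equivalence. Equivalences preserve retracts and endomorphism monoids. Since $\cS=\cS\one_\fo\cS$, we obtain the following.

\begin{lemma}\label{karoubi}
For a semigroup $\cT$, the category $\cK(\cT)$ is equivalent to $\cK(\cS)$ if and only if $\cT$ has an idempotent $\eps$ such that $\eps\cT\eps\cong\cM$ and all idempotents of $\cT$ lie in $\cT\eps\cT$. The same holds with $[\cS]$ and $[\cM]$ in place of $\cS$ and $\cM$.\qed
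\end{lemma}

\section{Property $(F)$}

For the basic notions of symbolic dynamics we refer to \cite{LM}. Let $X\subset\Sigma^{\mathbb Z}$ be a subshift. We write $\cL(X)$ for its set of admissible words, $\cL_k(X)$ for the admissible words of length $k$, and $|a|$ for the length of a word $a$. The context $\Gamma(a)$ of $a$ is the set of pairs $(x^-,x^+)$ of a left-infinite and a right-infinite sequence such that $x^-ax^+$ is carried by a point of $X$. The classes $[a]$ of non-empty words with the same context form the syntactic semigroup $\cT(X)$. Its zero is the class of the inadmissible words, and is adjoined if there are none. We set $\cK(X)=\cK(\cT(X))$.

We say that $X$ has \emph{Property $(F)$} if there is a $k\in\mathbb N$ such that for every $a\in\cL_k(X)$ there is an idempotent $\eps\in\cT(X)$ with
$$
[a]\in\cT(X)\,\eps\,\cT(X).
$$
The same then holds for all longer words. By compactness it is equivalent to ask that every point of $X$ contains such a word.

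Flow equivalence is the equivalence relation that is generated by topological conjugacy and symbol expansion \cite{PS}. The expansion of a symbol $\sigma$ is carried out by the substitution $\theta$ that replaces $\sigma$ by $\sigma\bullet$, where $\bullet$ is a new symbol. Flow equivalent subshifts have equivalent Karoubi envelopes \cite{CS}.

\begin{proposition}\label{flow}
Property $(F)$ is an invariant of flow equivalence.
\end{proposition}
\begin{proof}
Let $\varphi:X\to\widetilde X$ be a conjugacy, and let $\varphi$ and $\varphi^{-1}$ be given by block maps $\Phi$ and $\widetilde\Phi$ with window $[-L,L]$, $L\geq1$. For $uav\in\cL(X)$ with $|u|,|v|\ge4L$,
\begin{equation}\label{transport}
[a]=[b]\quad\text{implies}\quad[\Phi(uav)]=[\Phi(ubv)].
\end{equation}
Indeed, if a point of $\widetilde X$ contains $\Phi(uav)$, then its preimage contains $a$ together with the adjacent $2L$ symbols of $u$ and of $v$. Replacing this $a$ by $b$, and applying $\varphi$, replaces $\Phi(uav)$ by $\Phi(ubv)$.

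Let $X$ have Property $(F)$ with parameter $k$, and let $\tilde a\in\cL_{k+10L}(\widetilde X)$. Write $\widetilde\Phi(\tilde a)=uav$ with $|u|=|v|=4L$. Then $\Phi(uav)$ is a subword of $\tilde a$. We have $[a]=[a'c^4a'']$, where $[c]$ is idempotent and $|c|\ge4L$. Let $\tilde c$ be the prefix of length $|c|$ of $\Phi(c^3)$. Then $\Phi(c^n)=\tilde c^{\,n-1}\tilde c'$ for a fixed prefix $\tilde c'$ of $\tilde c$. By \eqref{transport}, $[\Phi(c^3)]=[\Phi(c^4)]$. Hence $[\tilde c^{\,3}]=[\tilde c^{\,4}]$, and $[\tilde c^{\,3}]$ is idempotent. Again by \eqref{transport}, $\Phi(uav)$ has the context of $\Phi(ua'c^4a''v)$, which contains $\tilde c^{\,3}$. So $\widetilde X$ has Property $(F)$.

Now let $\widetilde X$ arise from $X$ by the expansion of $\sigma$. The words $\theta(a)$, $a\in\cL(X)$, are the admissible words of $\widetilde X$ that neither begin with $\bullet$ nor end with $\sigma$. Moreover, $[a]=[b]$ if and only if $[\theta(a)]=[\theta(b)]$ \cite[Lemma 2.2]{Kr3}. Every word in $\cL_{2k+2}(\widetilde X)$ contains some $\theta(a)$ with $|a|=k$, so Property $(F)$ passes from $X$ to $\widetilde X$.

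Conversely, let $\widetilde X$ have Property $(F)$ with parameter $k$, and let $\rho a\tau\in\cL_{k+2}(X)$, with symbols $\rho,\tau$. Write $[\theta(a)]=[b'c^3b'']$ with $[c]$ idempotent. Then
$$
\theta(\rho)b'c^3b''\theta(\tau)=\theta(b)
$$
for a word $b$ with $[b]=[\rho a\tau]$. Either $c=\theta(d)$ for some word $d$, or $c=\bullet c_1$ and $c_1\bullet=\theta(d)$. In both cases $[\theta(d^2)]$ is idempotent and $\theta(d^2)$ is a subword of $c^3$. So $[d^2]$ is idempotent, and $b$ contains $d^2$.
\end{proof}

We call a cycle in a labelled graph neutral if its label is one of the $\one_\fp$. Let the graph be full, and let $\fp(O)=\fo$. For each vertex $U$ we can choose a path $a_U$ from $U$ to $O$ with label in $\cS^-$, and a path $a_U'$ from $O$ to $U$, such that $a_Ua_U'$ is neutral.

\begin{proposition}\label{necessary}
Let $X$ have an $\cS$-presentation. Then $X$ has Property $(F)$, and $\cK(X)$ is equivalent to $\cK([\cS])$. If the $\cR$-graph is non-trivial, then $X$ is infinite.
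\end{proposition}
\begin{proof}
By invariance we can assume that $X=X(\cV,\Sigma,\lambda)$. Let $c$ be a neutral cycle at $O$. Then $\eps=[c]$ is idempotent. An admissible word $a$ that ends at $U$ has the context of $aa_Uca_U'$. Hence $\cT(X)=\cT(X)\eps\cT(X)$, and $X$ has Property $(F)$.

The non-zero elements of $\eps\cT(X)\eps$ are the classes of the admissible cycles at $O$. By fullness, their labels exhaust $\cM\setminus\{0\}$, and two such cycles have the same context if and only if their labels do. So $\eps\cT(X)\eps\cong[\cM]$, and Lemma \ref{karoubi} applies.

If the $\cR$-graph is non-trivial, there is a cycle $b$ at $O$ whose label is a non-empty path in $\cE^-$. The point $\cdots ccbcc\cdots$ of $X$ is not periodic, since otherwise $b^{|c|}=c^{|b|}$, which the labels exclude.
\end{proof}

We recall Property $(A)$ from \cite{Kr1}. Let $\omega^+(a)$ be the set of words that can follow $a$, whatever admissibly precedes $a$, and let $\omega^-(a)$ have the symmetric meaning. Let $A_n(X)$ be the subshift of finite type of the points $x\in X$ such that
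$$
x_i\in\omega^+(x_{[i-n,i)})\cap\omega^-(x_{(i,i+n]}),\qquad i\in\mathbb Z,
$$
and let $A(X)=\bigcup_nA_n(X)$, which is assumed to be non-empty. Property $(A)$ says that for every $n$ there is an $H$ such that the context in $X$ of a word of $A_n(X)$ of length at least $3H$ is determined by its prefix and its suffix of length $H$. Two periodic points of $A(X)$ are equivalent if their orbits are joined in both directions by points of $A(X)$. The set of classes is denoted by $\fP(X)$.

We use the description of the associated semigroup $\cS(X)$ that is given in \cite[Section 4]{Kr3}. Choose a point in every $\fp\in\fP(X)$, and a period block $c_\fp$ of it that is so long that $\eps_\fp=[c_\fp]$ is idempotent. The non-zero elements of $\cS(X)$ are the triples $(\fq,f,\fr)$ with $0\neq f\in\eps_\fq\cT(X)\eps_\fr$. The product is
$$
(\fq,f,\fr)(\fq',f',\fr')=(\fq,f\gamma_{\fr,\fq'}f',\fr'),
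$$
read as $0$ if the middle entry vanishes. Here the $\gamma_{\fr,\fq'}$ are certain elements of $\eps_\fr\cT(X)\eps_{\fq'}$, with $\gamma_{\fr,\fr}=\eps_\fr$. For the next lemma compare \cite[Section 9]{CS}.

\begin{lemma}\label{associated}
If $X$ has Property $(A)$, then $\cK(X)$ is equivalent to $\cK(\cS(X))$.
\end{lemma}
\begin{proof}
The full subcategory of $\cK(\cS(X))$ with the objects $(\fp,\eps_\fp,\fp)$ is equivalent to the full subcategory of $\cK(X)$ with the objects $\eps_\fp$. Every object of $\cK(\cS(X))$ is a retract of some $(\fp,\eps_\fp,\fp)$. It remains to show that every non-zero idempotent $[c]$ of $\cT(X)$ is a retract of some $\eps_\fp$.

The periodic point $\cdots ccc\cdots$ lies in $A_{2|c|}(X)$, and so in some class $\fp$. Join it to the representative of $\fp$, and back. For a suitable $n$ this gives words of $A_n(X)$ that contain $c_\fp$, and that begin and end with arbitrarily high powers of $c$. By Property $(A)$ they have the context of $c$, once the powers are high enough.
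\end{proof}

\section{Constructing presentations}

In this section we prove the following proposition. It is stated for a semigroup that need not be the syntactic one, since this will be required in Section 5.

\begin{proposition}\label{core}
Let $X\subset\Sigma^{\mathbb Z}$ be a subshift, and let $\eta$ be a homomorphism of the free semigroup on $\Sigma$ into a semigroup $\cT$ with zero, such that
$$
\cL(X)=\eta^{-1}(\cT\setminus\{0\}),\qquad \eta(\cL(X))=\cT\setminus\{0\}.
$$
Let $\eps\in\cT$ be an idempotent and $k\in\mathbb N$, such that
$$
\eps\cT\eps\cong\cM,\qquad \eta(\cL_k(X))\subset\cT\eps\cT .
$$
Then $X$ has an $\cS$-presentation.
\end{proposition}

We identify $\eps\cT\eps$ with $\cM$. In a product with elements of $\cT$, a word stands for its image under $\eta$, and an empty word is omitted. We fix factorizations
$$
\eta(a)=\alpha(a)\beta(a),\qquad\alpha(a)\in\cT\eps,\quad\beta(a)\in\eps\cT,\qquad a\in\cL_k(X),
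$$
and we set $N=4k$. The first lemma provides factors of the words of length $N$ that are coherent under the shift.

\begin{lemma}\label{delay}
There are maps $\gamma:\cL_N(X)\to\eps\cT$ and $\delta:\cL_N(X)\to\cT\eps$ such that
\begin{equation}\label{factor}
\eta(u)\in\cT\gamma(u)\cap\delta(u)\cT,\qquad u\in\cL_N(X),
\end{equation}
and such that for every admissible word $u\sigma=\sigma'u'$, with $\sigma,\sigma'\in\Sigma$ and $|u|=N$,
\begin{equation}\label{coherent}
\gamma(u)\sigma\in\cM\gamma(u'),\qquad\sigma'\delta(u')\in\delta(u)\cM .
\end{equation}
\end{lemma}
\begin{proof}
We construct $\gamma$; the construction of $\delta$ is symmetric. For $u=u_{[1,N]}$ set
\begin{align*}
\beta_j(u)&=\beta(u_{(j-k,j]})\,u_{(j,N]},&&k\le j\le N,\\
m_{i,j}&=\beta(u_{(i-k,i]})\,u_{(i,j-k]}\,\alpha(u_{(j-k,j]}),&&k\le i\le j-k\le N-k .
\end{align*}
Then $m_{i,j}\in\cM$, and, whenever the terms are defined,
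$$
\eta(u)\in\cT\beta_j(u),\qquad\beta_i(u)=m_{i,j}\beta_j(u),\qquad m_{i,l}=m_{i,j}m_{j,l}.
$$
In particular $m_{k,N}\neq0$, and this element lies in all the left ideals $\cM m_{j,N}$, $2k\le j\le3k$. By Lemma \ref{chain} one of these, say $\cM m_{j^*,N}$, contains the others. We set $\gamma(u)=\beta_{j^*}(u)$. Then $\beta_j(u)=m_{j,N}\beta_N(u)\in\cM\gamma(u)$ for $2k\le j\le3k$. Since $\beta_{2k-1}(u)=m_{2k-1,3k}\beta_{3k}(u)$, we have
$$
\beta_j(u)\in\cM\gamma(u),\qquad 2k-1\le j\le3k .
$$
Applying this to $u'$ gives $\gamma(u)\sigma=\beta_{j^*-1}(u')\in\cM\gamma(u')$.
\end{proof}

For $u\in\cL_N(X)$, the set $\gamma(u)\cT\eps$ is a right ideal of $\cM$. For a non-zero element $f$ of it, let $\langle f\rangle_u$ be the largest principal right ideal of $\cM$ that contains $f$ and is contained in $\gamma(u)\cT\eps$. It exists by Lemma \ref{chain}, and
\begin{equation}\label{component}
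\langle fm\rangle_u=\langle f\rangle_u,\qquad m\in\cM,\ fm\neq0 .
\end{equation}
For $x\in X$ and $i\in\mathbb Z$ we set
$$
u_i=x_{(i-N,i]},\qquad\alpha_i=\alpha(x_{(i,i+k]}),\qquad c_i^+(x)=\langle\gamma(u_i)\alpha_i\rangle_{u_i}.
$$
Here $\gamma(u_i)\alpha_i\ne0$ by \eqref{factor}. Symmetrically, $c^-_i(x)$ is the largest principal left ideal of $\cM$ that contains $\beta(x_{(i-N-k,i-N]})\delta(u_i)$ and is contained in $\eps\cT\delta(u_i)$. The next lemma has a symmetric version for $c_i^-$, which we shall also use.

\begin{lemma}\label{future}
Let $x\in X$, $i\in\mathbb Z$ and $z\in\cT\eps$.

\smallskip\noindent
{\rm(a)} If $\eta(x_{(i,l]})\in z\cT$ for some $l>i$, then $c_i^+(x)=\langle\gamma(u_i)z\rangle_{u_i}$.

\smallskip\noindent
{\rm(b)} If $c^+_{i+1}(x)=\gamma(u_{i+1})z\cM$, then $c_i^+(x)=\langle\gamma(u_i)x_{i+1}z\rangle_{u_i}$. In particular, $c_i^+(x)$ is determined by $u_i$, $x_{i+1}$ and $c_{i+1}^+(x)$.
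\end{lemma}
\begin{proof}
(a) The element $\gamma(u_i)x_{(i,l+k]}\alpha_{l+k}$ is non-zero by \eqref{factor}. It lies in $\gamma(u_i)z\cM$ and in $\gamma(u_i)\alpha_i\cM$. Apply \eqref{component}.

(b) We have $\gamma(u_{i+1})\alpha_{i+1}=\gamma(u_{i+1})zm$ with $m\in\cM$. By \eqref{coherent},
$$
\gamma(u_i)x_{i+1}\alpha_{i+1}=\gamma(u_i)x_{i+1}zm .
$$
Apply (a) to the element $x_{i+1}\alpha_{i+1}$, and then \eqref{component}.
\end{proof}

We define a graph $(\cV,\Delta)$. Its vertices are the triples
$$
V_i(x)=(c_i^-(x),u_i,c_i^+(x)),\qquad x\in X,\ i\in\mathbb Z,
$$
and its edges are the triples $(V_{i-1}(x),x_i,V_i(x))$, leading from $V_{i-1}(x)$ to $V_i(x)$. These depend on finitely many coordinates of $x$ near $i$. The graph is therefore finite, and the map that assigns to $x$ its sequence of edges is a conjugacy of $X$ onto a subshift $\widetilde X\subset\Delta^{\mathbb Z}$.

For a vertex $V=(c^-(V),u(V),c^+(V))$ choose $z_V^-\in\eps\cT$ and $z_V^+\in\cT\eps$ with
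$$
c^-(V)=\cM z_V^-\delta(u(V)),\qquad c^+(V)=\gamma(u(V))z_V^+\cM .
$$
For a path $b$ from $V$ to $W$, let $w(b)$ be the word $u(V)$, followed by the middle entries of the edges of $b$. It ends with $u(W)$. We set
$$
g(b)=z_V^-\,w(b)\,z_W^+\in\cM,\qquad g(V)=z_V^-\,u(V)\,z_V^+\in\cM .
$$

\begin{lemma}\label{admissible}
One has $g(V)\neq0$ for all $V\in\cV$. A non-empty path $b$ is admissible for $\widetilde X$ if and only if $g(b)\neq0$.
\end{lemma}
\begin{proof}
Let $b$ be the path that a point $x$ traverses from $V=V_i(x)$ to $W=V_l(x)$, $i\le l$. We allow $b$ to be empty, in which case $g(b)=g(V)$. We have $\gamma(u_l)\alpha_l\in\gamma(u_l)z_W^+\cM$, and so, by \eqref{factor}, $w(b)\alpha_l\in w(b)z_W^+\cM$. Together with the symmetric statement this shows that the non-zero element $\beta(x_{(i-N-k,i-N]})w(b)\alpha_l$ lies in $\cM g(b)\cM$. Hence $g(b)\ne0$.

For the converse, consider first any word $w$ with prefix $u(V)$ and suffix $u(W)$, such that $z_V^-wz_W^+\ne0$. Choose words $y^-,y^+$ with $\eta(y^-)=z_V^-$ and $\eta(y^+)=z_W^+$. Then $y^-wy^+$ appears in a point $x\in X$. By Lemma \ref{future}(a) there are $i\le l$ with
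\begin{equation}\label{realize}
x_{(i-N,l]}=w,\qquad c_i^-(x)=c^-(V),\qquad c_l^+(x)=c^+(W).
\end{equation}
Now let $w=w(b)$. Every edge of $b$ is traversed by some point, and so obeys the rule of Lemma \ref{future}(b). Going backwards from $l$, we find that the $c_j^+(x)$, $i\le j\le l$, are the last entries of the vertices of $b$. Going forwards from $i$, we find that the $c_j^-(x)$ are their first entries. So $x$ traverses $b$.
\end{proof}

We now compute in $\cS$. Write $g(V)=f_V^+f_V^-$ in normal form, and let $\fp(V)$ be its middle vertex. For an edge $\tau$ from $V$ to $W$ we set
$$
\lambda(\tau)=\overline{f_V^+}\;g(\tau)\;\overline{f_W^-}\ \in\ \one_{\fp(V)}\cS\one_{\fp(W)} .
$$

\begin{lemma}\label{full}
The labelled graph $(\cV,\Delta,\lambda)$ is full, and $\widetilde X=X(\cV,\Delta,\lambda)$.
\end{lemma}
\begin{proof}
Let $\tau$ be an edge from $V$ to $W$. By Lemma \ref{future}(b), its symmetric version, and \eqref{factor}, there are $m^\pm(\tau)\in\cM$ such that
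$$
w(\tau)z_W^+=u(V)z_V^+m^+(\tau),\qquad z_V^-w(\tau)=m^-(\tau)z_W^-u(W).
$$
It follows that $g(b\tau)=g(b)m^+(\tau)$ for every path $b$ that ends at $V$, and that
$$
g(\tau)=g(V)m^+(\tau)=m^-(\tau)g(W).
$$
The last expression gives $g(\tau)\overline{f_W^-}f_W^-=g(\tau)$, and the middle one then gives
$$
\lambda(\tau)f_W^-=\overline{f_V^+}g(\tau)=f_V^-m^+(\tau).
$$
For a non-empty path $b=\tau_1\cdots\tau_n$ from $V$ to $W$ we obtain
\begin{equation}\label{product}
f_V^+\lambda(b)f_W^-=f_V^+f_V^-m^+(\tau_1)\cdots m^+(\tau_n)=g(b).
\end{equation}
By \eqref{nonzero} and Lemma \ref{admissible}, $b$ is admissible for $\widetilde X$ if and only if $\lambda(b)\neq0$.

To prove fullness, let $V,W\in\cV$ and $0\neq f\in\one_{\fp(V)}\cS\one_{\fp(W)}$. The element $m=\overline{f_V^-}\,f\,\overline{f_W^+}$ lies in $\cM$, and
$$
g(V)\,m\,g(W)=f_V^+ff_W^-\neq0 .
$$
Hence there is a word $y$ with $\eta(y)=z_V^+mz_W^-$. The word $w=u(V)\,y\,u(W)$ satisfies $z_V^-wz_W^+=f_V^+ff_W^-$. Choose $x$ as in \eqref{realize}. Since $\eta(y)\in z_V^+\cT\cap\cT z_W^-$, Lemma \ref{future}(a) also gives $c_i^+(x)=c^+(V)$ and $c_l^-(x)=c^-(W)$. So $x$ traverses a non-empty path $b$ from $V$ to $W$ with $g(b)=f_V^+ff_W^-$. By \eqref{product}, $\lambda(b)=f$.
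\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
It remains to move the labels into $\cS^-\cup\cS^+$, and to have every vertex of $\fP$ represented. We relabel the two-block system, as in the proof of \cite[Proposition 7.1]{Kr2}. The new vertices are the edges $\tau\in\Delta$, and $\fp(\tau)$ is the middle vertex of $\lambda(\tau)$. The new edges are the admissible words $\tau\tau'$, with the labels
$$
\lambda'(\tau\tau')=\lambda(\tau)^-\lambda(\tau')^+\in\cS^-\cup\cS^+ .
$$
For a new path $b'$ through the vertices $\tau_0,\dots,\tau_n$ one has
$$
\lambda(\tau_0\cdots\tau_n)=\lambda(\tau_0)^+\,\lambda'(b')\,\lambda(\tau_n)^- .
$$
By \eqref{nonzero}, the new paths with non-zero label are the admissible words of the two-block system of $\widetilde X$.

Let $0\ne f\in\one_{\fp(\tau)}\cS\one_{\fp(\tau')}$. By Lemma \ref{full} there is a path $b$ from $t(\tau)$ to $s(\tau')$ with label $\overline{\lambda(\tau)^-}\,f\,\overline{\lambda(\tau')^+}$. Then $\tau b\tau'$ is admissible, and yields a new path from $\tau$ to $\tau'$ with label $f$. So the new graph is full.

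Finally, let $\fq\in\fP$ and $V\in\cV$. Some element of $\one_{\fp(V)}\cS\one_{\fp(V)}$ has the middle vertex $\fq$. This element is the $\lambda$-label of a path, and so $\fq=\fp(\tau)$ for an edge $\tau$ of this path.
\end{proof}

\section{Lifting presentations}

\begin{proposition}\label{lift}
Let the $\cR$-graph of $\cS'$ arise from that of $\cS$ by one of the operations {\rm(R1)--(R3)}. An infinite subshift that has an $\cS'$-presentation also has an $\cS$-presentation.
\end{proposition}
\begin{proof}
Let $X=X(\cV,\Sigma,\lambda)$ be an infinite $\cS'$-presentation. Take $\fo$, $\iota$, $g_i$, $h_i$ from Lemma \ref{step}, and take $O$, $a_U$, $a_U'$ as in Section 3. We shall let certain marked paths contribute the labels $g_i$, and then apply Proposition \ref{core}.

\medskip\noindent\emph{Markers.}
Let $c$ be a neutral cycle at $O$. As $X$ is infinite, some admissible word is not a subword of a power of $c$. By fullness it can be extended to a neutral cycle $d$ at $O$. Passing to powers, we arrange that $|c|=|d|$. For $n\ge2$ we claim:
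\begin{equation}\label{spacing}
\text{distinct occurrences of $c^nd$ in a word start more than $n|c|$ apart.}
\end{equation}
Let $r>0$ be the distance. If $|c|\le r\le n|c|$, then the $c^n$ of the second occurrence contains the $d$ of the first, which is impossible. If $r<|c|$, consider the first symbol of the first occurrence that differs from the symbol $|c|$ places before it. Both symbols lie in the part of the second occurrence that precedes its own first break of the period $|c|$, which is again impossible.

Choose cycles $b_i$ at $O$ with $\lambda(b_i)=h_i$, and set $\hat b_i=dc^idb_id$. None of the $\hat b_i$ is a prefix of another. Let $H$ bound the lengths of the words $\hat b_i$ and $a_Uda_U'$, and set
$$
M=10H,\qquad P=M|c|,\qquad w_i=c^M\hat b_ic^M,\qquad1\le i\le I .
$$
We call $w_i$ a marker, and its middle part $\hat b_i$ its core. By \eqref{spacing}, distinct occurrences of markers start more than $P$ apart, and so have disjoint cores.

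For a path $a$, define $\Lambda(a)\in\cS$ by multiplying from left to right, where the core of each occurrence of $w_i$ in $a$ contributes $g_i$, and each edge $\sigma$ outside of the cores contributes $\iota(\lambda(\sigma))$. For a word $a$ that is not a path set $\Lambda(a)=0$. Since $[g_i]=[\iota(\lambda(\hat b_i))]$, we have $\Lambda(a)\ne0$ if and only if $a\in\cL(X)$.

Write $a\sim b$ if $\Lambda(uav)=\Lambda(ubv)$ for all possibly empty words $u,v$. This is a congruence on the non-empty words. Let $\cT$ be the quotient, with a zero adjoined if all words are admissible, and let $\eta$ be the quotient map. Then $\eta$ is as in Proposition \ref{core}.

\medskip\noindent\emph{The idempotent.}
Choose $J$ with $J|d|>2P+H$. A marker is shorter than $d^J$, and its first and its last $2|d|$ symbols do not contain $d$. A marker that meets $d^J$ therefore meets only a proper part of its first or of its last copy of $d$. It follows that
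\begin{equation}\label{cut}
\Lambda(ud^Jv)=\Lambda(ud)\Lambda(dv)=\Lambda(ud^J)\Lambda(d^Jv).
\end{equation}
Hence $\eps=\eta(d^J)$ is idempotent, and
$$
\Lambda(ud^Jad^Jv)=\Lambda(ud^J)\Lambda(d^Jad^J)\Lambda(d^Jv).
$$
Thus $\Lambda$ induces an injective homomorphism of $\eps\cT\eps$ into $\cM$.

Its image contains $\Lambda(d^Jw_id^J)=\Lambda(dw_id)=g_i$, since $dw_id$ has no room for a second marker. For $0\neq h\in\cM'$, take a cycle at $O$ with label $h$, and insert after each of its edges the neutral cycle $a_Uda'_U$, where $U$ is the target of the edge. Call the result $b$. Every subword of length $2H+2$ of $dbd$ contains $d$. So $dbd$ contains no marker, and $\Lambda(d^Jbd^J)=\iota(h)$. By Lemma \ref{step}, $\eps\cT\eps\cong\cM$.

\medskip\noindent\emph{Long words.}
It remains to show that every sufficiently long admissible word $a$ is $\sim$-equivalent to a word that contains $d^J$.

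Suppose first that $a$ contains a marker $w_i$. Consider the other occurrences of markers in a word $uw_iv$. One that starts earlier starts more than $P$ earlier, and lies in $uw_i$. One that starts later starts after the beginning of $\hat b_i$. It then starts after the beginning of the last $d$ of $\hat b_i$, since otherwise its initial $c^M$ would contain this $d$. So it lies in $dc^Mv$, and its core lies in $c^Mv$. As $c$ and $d$ are neutral, we obtain
$$
\Lambda(uw_iv)=\Lambda(uw_i)\Lambda(dc^Mv).
$$
Applying this twice, and using \eqref{cut} and $\Lambda(dc^Md)=\one_\fo$, we find
$$
\Lambda(uw_id^Jc^Mv)=\Lambda(uw_i)\Lambda(dc^Md)\Lambda(dc^Mv)=\Lambda(uw_iv).
$$
Thus $w_i\sim w_id^Jc^M$, which settles this case.

Suppose now that $a$ contains no marker, and that $|a|\ge4P+6H+2$. We count positions between symbols, and consider the three positions
$$
n=2P+H+j(2H+1),\qquad j=0,1,2 .
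$$
Each has distance at least $2P+H$ from both ends of $a$, so no marker in a word $uav$ extends across it. Insert at $n$ the neutral cycle $a_Ud^Ja_U'$, where $U$ is the vertex of $a$ at $n$. If, for all $u,v$, no marker of the resulting word meets the inserted cycle, then $\Lambda$ is unchanged, and we are done.

A marker that does meet the inserted cycle either ends in $a_Ud$ or starts in $da_U'$. In the first case $a$ contains an occurrence of $c^{M-H}d$ in which $d$ starts within distance $H$ of $n-P$. In the second case it contains one in which $d$ starts within distance $H$ of $n+P$. If the same case occurred for two of the three positions, we would have two distinct occurrences of $c^{M-H}d$ at a distance of at most $6H+2\le M-H$, contrary to \eqref{spacing}. So for one of the three positions neither case occurs.

All hypotheses of Proposition \ref{core} are now verified.
\end{proof}

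\section{The subshifts with an $\cS$-presentation}

\begin{theorem}\label{main}
Let $\cS$ be the semigroup of a non-trivial $\cR$-graph. The following are equivalent for a subshift $X$:

\smallskip\noindent
{\rm(a)} $X$ has an $\cS$-presentation.

\smallskip\noindent
{\rm(b)} $X$ is infinite, $X$ has Property $(F)$, and $\cK(X)$ is equivalent to $\cK([\cS])$.

\smallskip\noindent
For the trivial $\cR$-graph the same holds without the condition that $X$ be infinite.
\end{theorem}
\begin{proof}
By Proposition \ref{necessary}, (a) implies (b). Assume (b). Apply the operations (R1)--(R3) until a reduced $\cR$-graph is reached, and let $\widehat\cS$ be its semigroup. Take for $\fo$ one of its vertices. By Lemmas \ref{step} and \ref{reduced},
$$
[\cM]\cong\one_\fo\widehat\cS\one_\fo .
$$
By Lemma \ref{karoubi} there is an idempotent $\eps\in\cT(X)$ such that $\eps\cT(X)\eps\cong\one_\fo\widehat\cS\one_\fo$ and all idempotents lie in $\cT(X)\eps\cT(X)$. By Property $(F)$, the classes of all sufficiently long words lie in this ideal. Proposition \ref{core} yields an $\widehat\cS$-presentation of $X$. Repeated use of Proposition \ref{lift}, which is not needed for the trivial $\cR$-graph, yields an $\cS$-presentation.
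\end{proof}

\begin{corollary}\label{flowcor}
For every $\cR$-graph semigroup $\cS$, the existence of an $\cS$-presentation is an invariant of flow equivalence.
\end{corollary}
\begin{proof}
Conjugacies and symbol expansions preserve the finiteness and the infiniteness of a subshift. Apply Theorem \ref{main}, Proposition \ref{flow} and the invariance of the Karoubi envelope.
\end{proof}

\begin{theorem}\label{mainA}
Let $X$ be a subshift with Property $(A)$ whose associated semigroup is an $\cR$-graph semigroup $\cS$. Then $X$ has an $\cS$-presentation if and only if it has Property $(F)$.
\end{theorem}
\begin{proof}
Necessity is contained in Proposition \ref{necessary}. For sufficiency apply Lemma \ref{associated}, Lemma \ref{karoubi} and Proposition \ref{core}.
\end{proof}

Theorem \ref{mainA} contains \cite[Proposition 7.1]{Kr2}. Indeed, under the hypotheses of that proposition, every sufficiently long admissible word $a$ has a word $c$ with $[aca]=[a]$, by \cite[(7.2)]{Kr2}. Then $[ac]$ is idempotent and $[a]=[ac][a]$, so Property $(F)$ holds.

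\section{Two examples}

We recall the notions that enter \cite[Theorem 7.4]{Kr2}. Let $\Gamma^+(a)$ and $\Gamma^-(a)$ be the sets of words that can follow and precede $a$, and let $\omega_\infty^\pm(a)$ be defined like $\omega^\pm(a)$, with one-sided infinite sequences in place of words. A subshift is bi-instantaneous if $\omega^\pm(\sigma)\neq\emptyset$ for all of its symbols $\sigma$. It has Property $BI$ if and only if it is conjugate to a bi-instantaneous subshift \cite[Theorem 6.7]{Kr2}. It is strongly bi-instantaneous if for every sufficiently long admissible word $a$ there is a word $c$ with $ca\in\omega^+(a)$ and $ac\in\omega^-(a)$. It has Property $(c)$ if there is a $Q$ such that $\Gamma(a)=\Gamma(b)$ whenever $a$ and $b$ have the same prefix and the same suffix of length $Q$, and, for both signs,
$$
\Gamma^\pm(a)=\Gamma^\pm(b),\qquad\omega_\infty^\pm(a)\cap\omega_\infty^\pm(b)\neq\emptyset .
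$$

Let $\mathcal D_2$ be the Dyck inverse monoid, that is, the graph inverse semigroup with one vertex and the pairs of partners $(e_1^-,e_1^+)$ and $(e_2^-,e_2^+)$.

\begin{proposition}\label{counter}
There is a topologically transitive subshift with Property $(A)$ and associated semigroup $\mathcal D_2$ that has Properties $(c)$ and $BI$ and is conjugate to a strongly bi-instantaneous subshift, but has no $\mathcal D_2$-presentation.
\end{proposition}
\begin{proof}
Let $M_2$ be the Motzkin shift, that is, the one-vertex $\mathcal D_2$-presentation with the loops $\one,e_1^\pm,e_2^\pm$. Let $Z$ be the subshift on the symbols $\#,e_1^\pm,e_2^\pm$ in which every word without $\#$ must have a non-zero product in $\mathcal D_2$, and must be of the form $uv$, with $u$ a word in the $e_i^-$ and $v$ a word in the $e_i^+$. Call a word $a$ synchronizing if $\Gamma(a)$ is a product set. In $Z$ all admissible words that contain $\#$ are synchronizing. Contexts, the sets $\omega^\pm$, and the sets $A_n$ of a product of subshifts are products. The subshift $Z\times M_2$ is topologically transitive.

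A point of $A_n(Z)$ contains no $n+1$ consecutive symbols of the same sign, so it contains $\#$ with bounded gaps. Hence $Z$ has Property $(A)$. So does $M_2$ \cite{HK}, and so does $Z\times M_2$. A periodic point of $A(M_2)$ has a period block with label $\one$. Therefore all periodic points of $A(Z\times M_2)$ are equivalent to the fixed point with the symbol $(\#,\one)$. The context of an admissible word that begins and ends with this symbol depends only on the label of its second coordinate, and determines this label. So the associated semigroup is $\mathcal D_2$.

The symbol $(\#,\one)$ can be appended on either side of any admissible word, so $Z\times M_2$ is bi-instantaneous. Let the second coordinate of an admissible word $a$ have the label $f^+f^-$. Take a word $c$ whose first coordinate is a power of $\#$, and whose second coordinate has the label $\overline{f^-}\;\overline{f^+}$. Then $ca\in\omega^+(a)$ and $ac\in\omega^-(a)$. So $Z\times M_2$ is strongly bi-instantaneous.

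If $b\in\cL(Z)$ does not contain $\#$ and $bb\in\cL(Z)$, then all symbols of $b$ have the same sign, and $[b]\neq[bb]$. Thus every admissible word of $Z$ with idempotent class contains $\#$. If $Z\times M_2$ had Property $(F)$, all long admissible words of $Z$ would be synchronizing. But $(e_1^-)^n$ is not: it can be preceded by $e_1^-$, and it can be followed by $(e_1^+)^ne_2^+$, but not both. By Theorem \ref{mainA}, $Z\times M_2$ has no $\mathcal D_2$-presentation.

It remains to find a conjugate of $Z\times M_2$ with Property $(c)$. Recode $Z$ to a subshift $\widetilde Z$ by marking every $e_i^-$ that is preceded by some $e_j^-$, and every $e_i^+$ that is followed by some $e_j^+$. An unmarked $e_i^\pm$ forces an adjacent $\#$. So every admissible word of $\widetilde Z$ that contains $\#$ or an unmarked $e_i^\pm$ is synchronizing. Any other admissible word $a$ has the form $uv$ as above, with all symbols marked. If $|u|\le|v|$, then the next symbol must be some $e_i^+$, and it is matched with a symbol to the left of $a$, which can be $e_1^-$ as well as $e_2^-$. So $\omega^+(a)=\emptyset$. Symmetrically, $\omega^-(a)=\emptyset$ if $|u|\ge|v|$.

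The hypothesis of Property $(c)$ can therefore hold in $\widetilde Z$ only for synchronizing words, and for these $\Gamma^-$ and $\Gamma^+$ determine $\Gamma$. In $M_2$ the sets $\Gamma^-(a)$ and $\Gamma^+(a)$ determine the label of $a$, and hence $\Gamma(a)$. It follows that $\widetilde Z\times M_2$ has Property $(c)$.
\end{proof}

Thus the implication from (b) to (a) in \cite[Theorem 7.4]{Kr2} does not hold as stated. It becomes valid if Property $(c)$ is required of the strongly bi-instantaneous subshift itself, as it is in \cite[Proposition 7.1]{Kr2}.

The definition of an $\cS$-presentation makes sense also for incomplete relations. We have no characterization in that case, and the next proposition shows that one would have to be of a different kind.

\begin{proposition}
Let $\cS$ be the semigroup of the graph with one vertex, $\cE^-=\{e^-\}$, $\cE^+=\{e^+\}$ and $\cR=\emptyset$. The existence of an $\cS$-presentation is not an invariant of flow equivalence. In particular, Theorem \ref{main} fails for $\cS$.
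\end{proposition}
\begin{proof}
The sequences in the symbols $\one,e^-,e^+$ in which no $e^-$ lies to the left of an $e^+$ form an $\cS$-presentation. Let $Y$ arise from it by the expansion of $e^+$. Then $Y$ has two maximal irreducible subshifts, a full $2$-shift and a golden mean shift, and these intersect in a fixed point.

Suppose that $Y$ is conjugate to an $\cS$-presentation $X(\cV,\Sigma,\lambda)$. The maximal irreducible subshifts of the latter are the edge shift of the edges with label in $\cS^-$ and the edge shift of the edges with label in $\cS^+$. Their intersection is the edge shift of the edges with label $\one$. By fullness these edges form a strongly connected graph with vertex set $\cV$. So $\cV$ has one element, and both maximal irreducible subshifts are full shifts on at least two symbols. This is impossible, since the golden mean shift has only one fixed point.
\end{proof}

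\end{document}
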